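\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sht}{\mathrm{Sh}^{\mathrm{tor}}}
\newcommand{\Dr}{D_{\mathrm{red}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
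\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bU}{\overline{U}}
\newcommand{\bT}{\overline{T}}

\title[Isogenies, Chern classes and hyperbolicity]{Isogenies, Chern classes and hyperbolicity of Siegel varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandre proved that smooth subvarieties of codimension at most $g-1$ of the Siegel variety of genus $g$ are of log general type in characteristic $p\geq g^2+3g+1$. We prove this for every $p\geq5$. For $p\geq3g-3$, we extend it to all subvarieties of codimension at most $2g-4$ that are transversal to the boundary. There are counterexamples in codimension $2g-2$, so this range is optimal up to one unit. For $g\leq4$ we obtain the exact range.
\end{abstract}

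\maketitle
\tableofcontents

\section{Introduction}

\subsection{General picture}
In characteristic $p$, an abelian variety can move inside its isogeny class, and the Siegel variety therefore has subvarieties that are not of log general type. This article asks how large a smooth subvariety of this kind can be. We show that, in small codimension, it has to be ruled by the simplest families of isogenies. Smoothness of such a ruled variety imposes relations on Chern classes, and these relations contradict the bigness of the Hodge line bundle.

\subsection{History and motivation}
Let $k$ be an algebraically closed field of characteristic $p\geq5$. Let $\Sh$ be the moduli space over $k$ of principally polarized abelian varieties of dimension $g\geq2$ with full symplectic level $N\geq3$ prime to $p$. Let $\Sht$ be a smooth projective toroidal compactification, with boundary $\Dr$. A smooth closed subvariety $\iota:V\hookrightarrow\Sht$ such that $\iota^{-1}\Dr$ is a normal crossing divisor is \emph{of log general type} if $\omega_V(\iota^{-1}\Dr)$ is big.

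Over $\mathbb{C}$ this always holds \cite{Zu,Br}. Over $k$ it fails for the pencil of supersingular abelian surfaces of Moret-Bailly \cite{MB1}. The best positive result that we know is the following.

\begin{theorem*}[Alexandre {\cite[Theorem 1]{Al}}]
If $p\geq g^2+3g+1$, every such $V$ of codimension at most $g-1$ is of log general type.
\end{theorem*}

It leaves two questions open, the first of which is raised in \cite{Al}.

\begin{question*}
Are there counterexamples for smaller primes? In which codimension does the statement first fail?
\end{question*}

Later work has concerned neighbouring problems. Yang \cite{Ya} gives ampleness criteria for automorphic line bundles on unitary Shimura varieties. Cheng \cite{Ch} studies the positivity of the Hodge bundle on curves in terms of the $p$-rank. Baudin, Patakfalvi and Zhang \cite{BPZ} prove isotriviality theorems for families having a fibre of $p$-rank at least $g-1$. They also show that the locus of $p$-rank at most $g-2$ is covered by rational curves. That locus has codimension two, so the questions above cannot be answered by excluding rational curves.

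\subsection{Our main result}
We call $V$ \emph{transversal} if it is smooth and meets every stratum of $\Dr$ transversally. For $V$ as above, this means that $\iota^*\Omega^1_{\Sht}(\log\Dr)\to\Omega^1_V(\log\iota^{-1}\Dr)$ is surjective, which is the property used in \cite[\S8.2]{Al}.

\begin{mainthm}[Theorems \ref{th_large} and \ref{th_small}, Proposition \ref{prop_example}]\label{main}
Let $\iota:V\hookrightarrow\Sht$ be a smooth subvariety of codimension $c$ such that $\iota^{-1}\Dr$ is a normal crossing divisor. Then $V$ is of log general type in each of the following cases:
\begin{enumerate}
\item $p\geq5$ and $c\leq g-1$;
\item $V$ is transversal, $g\geq3$, $p\geq3g-3$ and $c\leq2g-4$;
\item $V$ is transversal, $g\in\{3,4\}$, $p\geq g+2$ and $c\leq2g-3$.
\end{enumerate}
For every $g\geq2$, some transversal subvariety of codimension $2g-2$ is not of log general type.
\end{mainthm}

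\begin{remark*}\
\begin{enumerate}
\item For $p\geq\max(5,3g-3)$, the first transversal counterexample thus has codimension $2g-3$ or $2g-2$. It has codimension $2g-2$ if $g\leq4$. We expect the same for all $g$, but we have not been able to settle the case $c=2g-3$, $g\geq5$.
\item We do not treat $p=2,3$, and we do not know whether the bound on $p$ in case (2) can be made independent of $g$.
\item The method of \cite{Al} is to prove that $\Omega^{\dim V}_{\Sht}(\log\Dr)$ is positive. This bundle is not even nef when $c\geq g$, or when $c=g-1$ and $p\leq g$ (Remark \ref{rem_notnef}).
\end{enumerate}
\end{remark*}

\subsection{Isogenies and the failure of hyperbolicity}
We test bigness on moving curves. On a curve, the positive part of the Lie algebra of the universal family defines an inseparable isogeny, a construction due to R\"ossler \cite{Ro} and Yuan \cite{Yu}. We compare the Kodaira--Spencer maps of the two isogenous families. This comparison proves Theorem \ref{main}(1), and it also describes all possible counterexamples of small codimension. Call \emph{Moret-Bailly curve} the family, indexed by $\Pb^1$, of the quotients by $\alpha_p$ of a fixed abelian variety whose polarization has kernel $\alpha_p^2$.

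\begin{mainthm}[Theorem \ref{th_structure}]
Assume that $g\geq3$ and $p\geq g+2$. If $V$ is transversal of codimension at most $2g-3$ and is not of log general type, then $V\cap\Sh$ is a union of Moret-Bailly curves.
\end{mainthm}

\subsection{Chern classes and hyperbolicity}
The tangent bundle of such a ruled $V$ gives a subbundle of a tensor product $W\otimes\bU$, where $W$ has rank $2$ and $\bU$ has rank $h=g-2$. Because $V$ is smooth along each ruling, this subbundle contains no decomposable tensor. The following result then gives Theorem \ref{main}(2).

\begin{mainthm}[Section \ref{sect_chern}]\label{th_chern}
Let $W$ and $\bU$ be vector bundles of ranks $2$ and $h$ on a smooth projective variety $X$, and let $p>3h+2$ be a prime. Put $z=-c_2(W)$ and assume that, in the rational Chow ring,
\[
c_1(W)=0,\qquad c(\bU)\,c(\bU^\vee)\,(1-z)(1-p^2z)=1.
\]
Assume that $W\otimes\bU$ has a subbundle $\tau$ of rank at least $2$ whose fibres contain no nonzero decomposable tensor. Then every homogeneous polynomial in $z$ and the $c_i(\bU)$ of codimension at least $h(h+1)/2+2$ vanishes.
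\end{mainthm}

\subsection{Organization of the paper}
Section \ref{sect_pos} contains the slope estimates and the bigness criterion. Section \ref{sect_isog} constructs the isogenies. Section \ref{sect_chern} proves Theorem \ref{th_chern} and can be read independently. Section \ref{sect_struct} proves Theorem 2, and Section \ref{sect_hyp} proves Theorem \ref{main}. All Chern classes have rational coefficients, and $\Gamma^2$ denotes symmetric tensors.

\section{Positivity on curves}\label{sect_pos}

\subsection{Slopes}
Let $\E$ be a vector bundle of rank $e$ on a smooth projective curve. After a Frobenius pullback, its Harder--Narasimhan quotients are strongly semistable \cite[Theorem 2.7]{La}. All our inequalities are homogeneous in the degrees, so we make such pullbacks without comment. Write $\mu_1\geq\dots\geq\mu_e$ for the slopes, counted with multiplicity, and put
\[
\mu_i^+=\max(\mu_i,0),\qquad d_+(\E)=\sum\mu_i^+,\qquad d_-(\E)=d_+(\E^\vee).
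\]
The number $d_+(\E)$ is the largest degree of a subsheaf of $\E$. It is therefore monotone for inclusions and subadditive in extensions. The slopes of a tensor product are the sums of the slopes of the factors.

\begin{lemma}\label{lem_sym}
Let $\Sym^2\E\to\Qc$ be a generically surjective map of vector bundles whose kernel has rank $c$. For a line $L$ in the generic fibre of $\E$, let $\rho(L)$ be the dimension of the image of $L\cdot\E$. There are integers $k_1,\dots,k_e$ such that $\deg\Qc\geq\sum k_i\mu_i$ and
\begin{enumerate}
\item $e-c\leq k_i\leq e+1$ for all $i$;
\item $k_1+\dots+k_s\geq s(e+1)-c-\min\bigl(c,s(s+1)/2\bigr)$ for all $s$;
\item if $\mu_1>\mu_2$, then $k_1\geq\rho(L_1)$, where $L_1$ is the line subbundle of degree $\mu_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $\Sym^2\E$ by the products of two Harder--Narasimhan quotients, in lexicographic order, and give its image the induced filtration. Take a basis $x_1,\dots,x_e$ of the generic fibre of $\E$ adapted to the Harder--Narasimhan filtration. In each graded piece, choose monomials $x_ix_j$ that map to a basis of the corresponding piece of the image. The graded pieces of $\Sym^2\E$ are semistable, so $\deg\Qc$ is at least the sum of the $\mu_i+\mu_j$ over the chosen monomials.

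Let $k_i$ be the exponent of $x_i$ in the product of the chosen monomials. In the product of all monomials this exponent is $e+1$. We have omitted $c$ monomials, and at most $s(s+1)/2$ of them have both factors among $s$ given variables. This gives (1) and (2). If $\mu_1>\mu_2$, then $L_1\cdot\E$ is a step of the filtration, which gives (3).
\end{proof}

Let $a_1,\dots,a_e$ be real numbers with $\sum_{i\leq s}a_i\leq\sum_{i\leq s}k_i$ whenever $s=e$ or $\mu_s>\mu_{s+1}$. Summation by parts gives
\begin{equation}\label{eq_abel}
\deg\Qc\geq\sum a_i\mu_i^+-(e+1)\,d_-(\E).
\end{equation}
In particular, for every $c'\geq c$,
\begin{equation}\label{eq_sym}
\deg\Qc\geq(e-c')\,d_+(\E)-(e+1)\,d_-(\E)=(e-c')\deg\E-(c'+1)\,d_-(\E).
\end{equation}

\subsection{A bigness criterion}
Let $V$ be a smooth projective variety. A \emph{model} of $V$ is a generically finite surjection $f:\widetilde V\to V$ from a smooth projective variety, together with an effective divisor $Z$ whose image has codimension at least two. A \emph{test curve} is a map from a smooth projective curve to $\widetilde V$ whose image meets a fixed dense open subset of $\widetilde V\smallsetminus Z$. We allow ourselves to shrink this open set finitely many times. Thus any given map of bundles has its generic rank on every test curve. Once a test curve is chosen, we use the same letter for a divisor class and for its degree.

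\begin{lemma}\label{lem_big}
Let $\kappa$ be a divisor class on $V$ and $\Lambda$ a big class on a model. Assume that there are constants $\varepsilon>0$ and $m$ such that $\kappa+mZ\geq\varepsilon\Lambda$ on every test curve. Then $\kappa$ is big.
\end{lemma}

\begin{proof}
The duality theorem of \cite{BDPP} holds in every characteristic \cite[Theorem 2.22]{FL}. It shows that $f^*\kappa+mZ-\varepsilon\Lambda$ is pseudo-effective. Hence $f^*\kappa+mZ$ is big, and so is its pushforward $(\deg f)\kappa$.
\end{proof}

\begin{remark}\label{rem_codim}
The term $mZ$ lets us work in codimension one. Suppose that finitely many bundles, maps and isomorphisms of determinants are given over the complement of a closed subset $Z_0\subset V$ of codimension at least two. After blowing up and applying \cite{dJ}, we may assume that $f^{-1}(Z_0)$ is the support of $Z$ and that the bundles extend to $\widetilde V$. The maps then have poles bounded by a multiple of $Z$. So the degree inequalities that they imply hold on test curves up to a fixed multiple of $Z$.
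\end{remark}

\section{Semi-abelian schemes and isogenies}\label{sect_isog}

\subsection{Recollection on semi-abelian schemes}
Let $X$ be a generically abelian semi-abelian scheme over a normal variety $S$. Put $E_X=(\Lie X)^\vee$ and $\lambda_X=c_1(E_X)$. We use the following facts.

\begin{enumerate}
\item[(S1)] The dual of the generic fibre extends to a semi-abelian scheme $X^t$ \cite[IV.7.1]{MB2}, and homomorphisms of generic fibres extend uniquely \cite[I.2.7]{FC}. If $S$ is projective, $\lambda_X$ is semi-ample \cite[IX.2.1]{MB2}. On a projective curve meeting the abelian locus, $\lambda_X$ and $\lambda_{X^t}$ have the same degree \cite[IX.2.4]{MB2}, and this degree is zero only if $X$ is isotrivial \cite[Chapter XI]{MB2}.

\item[(S2)] Let $S$ be smooth. Over the abelian locus, the first de Rham cohomology is an extension $0\to E_X\to H_X\to\Lie X^t\to0$. Its connection $\nabla$ gives the Kodaira--Spencer map
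\[
\partial\longmapsto\theta_X(\partial)\in\Hom(E_X,\Lie X^t)=\Lie X^t\otimes\Lie X,
\]
which is functorial in $X$. If $X$ is abelian outside a normal crossing divisor, $\theta_X$ extends to the logarithmic tangent bundle \cite[III.9]{FC}.

\item[(S3)] Over the same locus there is a horizontal exact sequence
\[
0\to(\Lie X^t)^{(p)}\xrightarrow{F}H_X\xrightarrow{\Ver}E_X^{(p)}\to0,
\]
and $\Ver|_{E_X}$ is dual to the $p$-th power map of $\Lie X$. The $p$-curvature of $\nabla$ along $\partial$ is $\pm F\circ\theta_X(\partial)^{(p)}\circ\Ver$ \cite[Theorem 3.2]{Ka}. By Dieudonn\'e theory, an isogeny of degree $p^a>1$ induces on each fibre of $H$ a map whose kernel has dimension between $1$ and $a$.

\item[(S4)] Let $A$ be the universal semi-abelian scheme on $\Sht$, and write $E=E_A$, $\g=\Lie A$, $\lambda=\lambda_A$. The map $\theta_A$ identifies the logarithmic tangent bundle with $\Gamma^2\g$, and $\lambda$ is nef and big on every subvariety meeting $\Sh$ \cite[Chapters IV, V]{FC}. The symplectic bundle $H=H_A$ extends to $\Sht$ with both exact sequences above, and $F$ and $\Ver$ are adjoint \cite{FC,GK}. The two sequences show that $\mathrm{ch}(E\oplus\g)$ is invariant under Frobenius, whence $c(E)c(\g)=1$.

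\item[(S5)] Let $S$ be smooth. A map to $\Sh$ from the complement of a smooth divisor extends to a morphism $S\to\Sht$ if the abelian scheme has a semi-abelian extension to $S$. This is a case of the criterion \cite[IV.5.7(5), IV.6.7]{FC}, because the monodromy pairings of the valuations centred at a given point are proportional.
\end{enumerate}

\subsection{Quotients by Lie subalgebras}
Let $P\subset\Lie X$ be a subbundle stable under the $p$-th power map. Write $X/P$ for the quotient of $X$ by the corresponding subgroup of height one. The Frobenius morphism factors as $X\to X/P\to X^{(p)}$, which gives
\begin{equation}\label{eq_quot}
0\to(\Lie X)/P\to\Lie(X/P)\to P^{(p)}\to0,\qquad\lambda_{X/P}=\lambda_X-(p-1)c_1(P).
\end{equation}
The next lemma is a direct consequence of the construction in \cite{Ro,Yu}.

\begin{lemma}\label{lem_height}
Over a smooth projective curve, $(p-1)\,d_+(\Lie X)\leq\lambda_X$. Equivalently, $d_+(E_X)\geq p\,d_-(E_X)$.
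\end{lemma}

\begin{proof}
Let $P\subset\Lie X$ be the part with positive slopes. The map $P^{(p)}\to(\Lie X)/P$ vanishes for slope reasons. So $X/P$ exists, and $\lambda_{X/P}\geq0$ by (S1).
\end{proof}

\subsection{Isotropic lines}\label{sub_iso}
Let $S$ be a normal variety with a map to $\Sht$, and assume that the preimage $S^\circ$ of $\Sh$ is nonempty.

\begin{definition}
A line subbundle $M\subset\g$ on $S$ is \emph{isotropic} if $L=F(M^{(p)})$ lies in $E$ and $M$ lies in the annihilator $U\subset\g$ of $L$.
\end{definition}

The first condition says that the $p$-th power map kills $M$. We therefore have an isogeny $\pi:A\to B=A/M$ and its dual $\pi^t:B^t\to A$. Put
\[
h=g-2,\quad\bU=U/M,\quad\bb=\Lie B^t,\quad\nu=c_1(M),\quad\ell=\lambda_B,\quad\delta=\frac{\ell}{p-1}.
\]
The bundle $\bU$ has rank $h$, and $\bU\subset\g/M\subset\Lie B$. Since $\g/U=M^{-p}$, we have $\ell=\lambda-(p-1)\nu=-c_1(\bU)$.

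\begin{proposition}\label{prop_iso}\
\begin{enumerate}
\item The map $\Lie\pi^t$ gives an exact sequence $0\to M'\to\bb\to U\to0$ with $c_1(M')=-\nu$. The preimage $W\subset\bb$ of $M$ is killed by the $p$-th power map, and $B^t/W=B$.
\item On a curve meeting $S^\circ$, the numbers $d_+(\g/M)$, $d_+(\bU)$ and $d_+(W)$ are at most $\delta$, and $d_+(W\otimes\bU)\leq(h+2)\delta$.
\item Let $\partial$ be a vector field on the smooth locus of $S^\circ$. Then $\theta_A(\partial)\in\Gamma^2U$ and $\theta_B(\partial)\in\bb\otimes\bU$, and they have the same image in $U\otimes\bU$. In particular, $\theta_B(\partial)=0$ implies $\theta_A(\partial)\in M^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) At the generic point, $\pi^*H_B$ is a hyperplane of $H$, and $\Ver$ maps it into the annihilator of $M^{(p)}$. By adjunction it is the orthogonal $L^\perp$. So $\Lie\pi^t$ has image $L^\perp/E=U$. In particular $\pi^t$ is inseparable of degree $p$, the Frobenius of $B^t$ factors through it, and $(B^t)^{(p)}=A/U$. By (S1) this holds over $S$. The sequence \eqref{eq_quot} for $P=U$ is then the Frobenius pullback of the asserted sequence, which is therefore exact.

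Generically, the kernel of the polarization $\pi\pi^t$ has order $p^2$ and its Lie algebra $W$ has rank two. It is thus killed by Frobenius. Being self-dual, it is also killed by Verschiebung, so the $p$-th power map of $W$ vanishes.

(2) Apply Lemma \ref{lem_height} to $B$ and $B^t$, and use $d_+(W\otimes\bU)\leq h\,d_+(W)+2\,d_+(\bU)$.

(3) The line $L=F(M^{(p)})$ is horizontal, so $\theta_A(\partial)$ kills it. The kernel of $(\pi\pi^t)^*$ on $E_B$ is the annihilator of $\bU$ and has rank two. By (S3) it is the whole kernel on $H_B$. Hence it is horizontal and killed by $\theta_B(\partial)$. The two images agree by functoriality, and the kernel of $\Gamma^2U\to U\otimes\bU$ is $M^2$.
\end{proof}

Let $\mathrm{pr}:\Pi\to S$ be the bundle of lines in $W$, and let $Y\to\Sht$ be the bundle of lines in $\g$. On $\Pi$ we have the semi-abelian scheme $B^t/\Oc(-1)$, with the line $W/\Oc(-1)$ in its Lie algebra. Since $p$ is odd, $\alpha_p$ has no nonzero alternating pairing. So over $S^\circ$ the polarization of $B^t$ descends to a principal one, and the level structure descends too. This defines
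\[
\Phi:\Pi|_{S^\circ}\longrightarrow Y.
\]
On the section $\Sigma\subset\Pi$ given by $M'$, we recover the pair $(A,M)$. The fibres $\Pi_x$ give Moret-Bailly curves, and the isogenous variety $B$ is constant along them.

\section{A vanishing theorem for Chern classes}\label{sect_chern}

In this section we prove Theorem \ref{th_chern}. The Segre variety $\Pb^1\times\Pb^{h-1}\subset\Pb^{2h-1}$ meets every linear subspace of dimension $h-1$. So a subbundle $\tau\subset W\otimes\bU$ without decomposable tensors satisfies
\begin{equation}\label{eq_segre}
\operatorname{rk}\tau\leq h-1.
\end{equation}
In the situation of the theorem, this gives $h\geq3$.

\subsection{The relations}
Pull back to the flag bundle of $\tau$, and let $\tau_1,\tau_2$ be the Chern roots of the tautological subbundle of rank two. Let $R$ be the graded subring of the rational Chow ring generated by $z,\tau_1,\tau_2$ and the $c_i(\bU)$. A class $y$ from $X$ vanishes if $y\tau_1=0$. So it is enough to prove that
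\begin{equation}\label{eq_goal}
R\text{ vanishes in degrees }>h(h+1)/2+2.
\end{equation}

Let $u(x)=\prod(x-u_i)$, where the $u_i$ are the Chern roots of $\bU$, and let $\sigma(x)=(x-\tau_1)(x-\tau_2)$. Put $\gamma_i=1+p^2+\dots+p^{2i}$. The hypothesis reads $\prod(1-u_i^2)=\sum_{i\geq0}\gamma_iz^i$. Hence $z^{h+1}=0$ and
\[
(-1)^hu(x)u(-x)=P(x):=\sum_{i=0}^h\gamma_iz^ix^{2h-2i}.
\]
On the bundle of lines in $W$, the class $\xi=c_1(W/\Oc(-1))$ satisfies $\xi^2=z$, and $R[\xi]=R\oplus R\xi$. The map $\tau\to(W/\Oc(-1))\otimes\bU$ is injective on every fibre. So $\sigma(x)$ divides $u(x-\xi)$, and by conjugation it divides $u(x+\xi)$. Two consequences follow:
\begin{gather}
\sigma\text{ divides }u\text{ and }u'\text{ modulo }z,\label{eq_div1}\\
\sigma(x)\sigma(-x)\text{ divides }P(x+\xi).\label{eq_div2}
\end{gather}

\begin{lemma}\label{lem_pade}
For $0\leq j\leq h$, the polynomial $\sigma(x)\sigma(-x)$ divides an element of $z^jx^{2h-j}+z^{j+1}R[x]$.
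\end{lemma}

\begin{proof}
Regard $P(x+\xi)$ as a form of degree $2h$ in $\Q[x,\xi]$, with $z=\xi^2$, and set $x=1$. Summing the geometric series gives
\[
(1+2\xi)\,P(1+\xi)\equiv\Psi(\xi):=\frac{(1+\xi)^{2h+4}}{(1+\xi)^2-p^2\xi^2}\pmod{\xi^{2h+2}}.
\]
The series $\Psi$ has integer coefficients and is congruent to $(1+\xi)^{2h+2}$ modulo $p$.

Consider the linear map sending a polynomial $Q$ of degree at most $j$ to the coefficients of $\xi,\xi^3,\dots,\xi^{2j+1}$ in $Q\Psi$. Modulo $p$, its determinant is
\[
\det\left(\binom{2h+2}{2a+1-b}\right)_{0\leq a,b\leq j}.
\]
By the dual Jacobi--Trudi formula, this is the Schur polynomial of the partition $(j+1,j,\dots,1)$ evaluated at $2h+2$ ones. By the hook-content formula \cite[I.3]{Mac}, it divides a product of integers between $2h+2-j>0$ and $2h+2+j<p$. So it is prime to $p$, and the map is invertible over $\Q$.

Choose $Q$ such that the odd part of $Q\Psi$ starts with $\xi^{2j+1}$, and note that $2j+1<2h+2$. Homogenizing $(1+2\xi)Q(\xi)P(1+\xi)$ in degree $2h+j+1$, we get a multiple of $P(x+\xi)$ whose odd part in $\xi$ is $\xi\,(z^jx^{2h-j}+z^{j+1}\cdots)$. We conclude by \eqref{eq_div2}.
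\end{proof}

\subsection{Proof of the vanishing}
Fix $0\leq j\leq h$. The module $z^jR/z^{j+1}R$ is a quotient ring $\overline R$ of $R/zR$, with degrees shifted by $2j$. In $\overline R[x]$ we have \eqref{eq_div1} and $u(x)u(-x)=\pm x^{2h}$. By Lemma \ref{lem_pade}, the even polynomial $(x^2-\tau_1^2)(x^2-\tau_2^2)$ divides $x^{2h-j}$. It therefore divides $x^{2m}$, where $m=\lfloor h-j/2\rfloor$. Thus
\[
\tau_1^{2m}=0\qquad\text{and}\qquad\phi:=\sum_{a+b=m-1}\tau_1^{2a}\tau_2^{2b}=0\qquad\text{in }\overline R.
\]
Put $\Delta=(\tau_1-\tau_2)^2$. As a binary form, $\phi$ is coprime to $\tau_1^{2m}$ and to $\Delta$. So a form of degree $i$ in $\tau_1,\tau_2$ vanishes in $\overline R$ if $i>4m-4$, and equals $\Delta$ times a form of degree $i-2$ if $i>2m-2$.

Let $\m=(\tau_1,\tau_2)\overline R$. The module $\m^i/\m^{i+1}$ is generated in degree $i$ over the ring $\overline R/\m$, which is generated by the coefficients of $u$. We recall that the coefficients of a monic polynomial $v$ of degree $a$ with $v(x)v(-x)=\pm x^{2a}$ generate a ring that vanishes above degree $a(a+1)/2$. Indeed, this ring is a quotient of the cohomology of the Lagrangian Grassmannian.

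\emph{Case $i\leq2m-2$.} Modulo $\m$, the polynomial $\sigma=x^2$ divides $u$ and $u'$, so $x^3$ divides $u$. The piece $\m^i/\m^{i+1}$ therefore contributes to $R$ only in degrees at most
\[
2j+(2h-j-2)+\frac{(h-3)(h-2)}2=\frac{h(h+1)}2+1+j-h.
\]

\emph{Case $2m-2<i\leq4m-4$.} Write $u=\sigma v$. As $\sigma$ divides $u'$, it divides $\sigma'v$. Since $\sigma'^2=\Delta+4\sigma$, it divides $\Delta v$, so $\sigma^2$ divides $\Delta u$. Hence the coefficient of $x^3$ in $\Delta u$ lies in $\Delta\m$. It follows that $\m^i/\m^{i+1}$ is a module over the quotient of $\overline R/\m$ in which $x^4$ divides $u$. It vanishes if $h=3$, and otherwise it contributes only in degrees at most
\[
2j+(4h-2j-4)+\frac{(h-4)(h-3)}2=\frac{h(h+1)}2+2.
\]
This proves \eqref{eq_goal}, and with it Theorem \ref{th_chern}.\qed

\subsection{The case $h=2$}
For genus four we need the following variant.

\begin{lemma}\label{lem_h2}
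Keep the hypotheses of Theorem \ref{th_chern}, but take $h=2$, $\operatorname{rk}\tau=1$ and any prime $p$. Then every homogeneous polynomial in $z$ and the $c_i(\bU)$ of codimension at least $4$ vanishes.
\end{lemma}

\begin{proof}
Let $y=c_1(\tau)$. As above $u(y-\xi)=0$, which gives $u(x)=(x-y)^2-z$. The hypothesis on Chern classes says that $u_1^{2i}+u_2^{2i}+(1+p^{2i})z^i=0$ for $i\geq1$. For $i=1,2$ we get
\[
2y^2+(3+p^2)z=0,\qquad2y^4+12y^2z+(3+p^4)z^2=0.
\]
Hence $(p^4-2p^2-7)z^2=0$. So all the classes in question are polynomials in $y$, and $y^4=0$.
\end{proof}

\section{Subvarieties that are not of log general type}\label{sect_struct}

For $V$ as in Theorem \ref{main}, we write $n=\dim V$, $K=k(V)$, $V^\circ=V\cap\Sh$, $T=T_V(-\log\iota^{-1}\Dr)$ and $\kappa=-c_1(T)$. An isotropic line on $V$ embeds $V$ in $Y$.

\begin{theorem}\label{th_structure}
Assume that $g\geq3$ and $p\geq g+2$. Let $V$ be transversal of codimension $c\leq2g-3$, and assume that $\kappa$ is not big. Then $V$ carries an isotropic line $M$ such that $\Phi(\Pi|_{V^\circ})\subset V$.
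\end{theorem}

The proof occupies the whole section. By transversality, $T$ is a subbundle of $\Gamma^2\g$ of corank $c$.

\subsection{The kernel of the Higgs field}
For an abelian variety $X$ over $K$, call \emph{null space} the common kernel in $E_X$ of all the $\theta_X(\partial)$.

\begin{lemma}\label{lem_null}
The kernel of $E\to\g\otimes T^\vee$ is a line subbundle $L$. If $U\subset\g$ is its annihilator, then $T$ is a subbundle of $\Gamma^2U$ of corank $q=c-g\leq g-3$.
\end{lemma}

\begin{proof}
Suppose that the null space of $A$ is zero. Apply Lemma \ref{lem_sym} to $\Sym^2E\to T^\vee$ on a test curve. We have $k_1\geq1$ if $\mu_1>\mu_2$, and for $s\geq2$,
\[
k_1+\dots+k_s\geq g+(g-1)+\dots+(g-s+1)-c\geq s.
\]
By \eqref{eq_abel} and Lemma \ref{lem_height}, $\kappa\geq d_+(E)-(g+1)d_-(E)\geq d_+(E)/p\geq\lambda/p$. So $\kappa$ is big, a contradiction.

The map therefore has a kernel at every point. A kernel of dimension two at some point would force $c\geq2g-1$. So the map has constant rank $g-1$.
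\end{proof}

\begin{lemma}\label{lem_hor}
The line $L$ is horizontal, and $\Ver L\subset L^{(p)}$.
\end{lemma}

\begin{proof}
We work over $K$. Let $e$ span $L$. Then $\nabla_\partial e\in E$ for every $\partial$; let $\beta(\partial)$ be its class in $E/L$. The integrability of $\nabla$, read modulo $E$, gives $\theta_A(\partial)\beta(\partial')=\theta_A(\partial')\beta(\partial)$. So the elements of $\ker\beta\subset\Gamma^2U$ kill the image of $\beta$. If $\beta$ has rank $r$ with $1\leq r\leq g-1$, comparing codimensions in $\Gamma^2U$ gives
\[
q\geq r(g-2)-r(r-1)/2\geq g-2,
\]
which is impossible. Thus $\beta=0$. The $p$-curvature is nilpotent and preserves $L$, so it kills $L$. By (S3), every $\theta_A(\partial)^{(p)}$ kills $\Ver L$, so $\Ver L\subset L^{(p)}$.
\end{proof}

\subsection{Construction of the isotropic line}
If $\Ver L=0$, then Cartier descent gives a line subbundle $M\subset\g$ with $L=F(M^{(p)})$.

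\begin{proposition}
We have $\Ver L=0$ and $M\subset U$. In other words, $L$ comes from an isotropic line.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem_hor} and adjunction, $F(U^{(p)})\subset L^\perp$. By assumption, $U^{(p)}\to L^\perp/L$ is generically injective. The target is an extension of $U$ by $U^\vee$, so on test curves $(p-1)d_+(U)\leq d_+(U^\vee)$. Applying \eqref{eq_sym} to $\Sym^2U^\vee\to T^\vee$ with $c'=g-3$, we get
\begin{equation}\label{eq_U}
\kappa\geq2\,d_+(U^\vee)-g\,d_+(U)\geq d_+(U^\vee)\geq d_+(U).
\end{equation}
If $\Ver L=0$ and $M\not\subset U$, the map $M\to\g/U=M^{-p}$ is nonzero. Then $\deg L\leq0$ on test curves, so $\kappa\geq\deg U^\vee\geq\lambda$ and $\kappa$ is big.

It remains to exclude $\Ver L\neq0$. We remove the null space by Frobenius descent, in the spirit of \cite{Vo}.

\emph{Step 1: a tower of isogenies.} We construct abelian varieties $A_0=A,A_1,\dots$ over $K$. Write $E_j,\theta_j,\lambda_j$ for the associated objects and $L_j$ for the null space. Suppose that $L_j$ is a horizontal line on which $\Ver$ induces a bijection $L_j\to L_j^{(p)}$. Suppose also that $\theta_j$ on $E_j/L_j$ is identified with $\theta_A$ on $E/L$.

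The annihilator $U_j\subset\Lie A_j$ of $L_j$ is stable under the $p$-th power map. Let $X=A_j/U_j$. The preimage of $L_j$ in $H_X$ is horizontal and contains $E_X$. It has dimension at most $g$ by (S3), so it equals $E_X$, and $\theta_X=0$. Give $X$ a polarization and its induced level structure. The resulting moduli point has zero differential, so it is defined over $K^p$. Hence $X=A_{j+1}^{(p)}$ for some $A_{j+1}$ over $K$.

The kernel of $X\to A_j^{(p)}$ has Lie algebra $L_j^\vee$, so it is multiplicative of order $p$. Homomorphisms of abelian varieties descend along purely inseparable extensions. We thus get an isogeny $\psi:A_{j+1}\to A_j$ with multiplicative kernel, and the kernel of $\psi^*$ on $E_j$ is $L_j$.

Since $\psi^t$ is \'etale, functoriality identifies $\theta_{j+1}$ on the hyperplane $\psi^*E_j$ with $\theta_j$ on $E_j/L_j$. So $L_{j+1}$ is either zero or a complement of $\psi^*E_j$. In the second case, the proof of Lemma \ref{lem_hor} applies to $L_{j+1}$. Moreover $\Ver$ is bijective on $L_{j+1}\simeq(\Lie\ker\psi)^\vee$, and the construction continues.

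\emph{Step 2: termination.} Each $A_j$ is isogenous to $A$, so it has a semi-abelian model outside a subset of codimension two of $V$. Extend $L_j$ there to a subbundle of $E_j$. By \eqref{eq_quot},
\[
p\,\lambda_{j+1}=p\,\lambda_j-(p-1)\,c_1(L_j),
\]
and $(p-1)c_1(L_j)$ is the class of the divisor of zeros of $\Ver|_{L_j}$. The degrees of the $\lambda_j$ with respect to an ample class are nonnegative integers. So we reach an index $j$ such that $L_j=0$, or $L_j^{p-1}$ is trivial in codimension one.

\emph{Step 3: bigness.} Choose a model on which $A_j$ extends to a semi-abelian scheme and $L_j$ to a subbundle. One exists, since each step of the tower needs only a blow-up and a Frobenius cover. The class $\lambda_j$ is semi-ample on this model. The kernel of $A_j\to A$ is multiplicative, hence rigid, so $A_j$ is non-isotrivial on every curve through a general point. By (S1), $\lambda_j$ is big.

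On a test curve, \eqref{eq_U} shows that the slopes of $T^\vee$ are at least $-2d_+(U)\geq-2\kappa$. Their sum is $\kappa$, so they are at most $2n\kappa$. The slopes of $\Lie A_j^t$ are at most $\lambda_j/(p-1)$ by Lemma \ref{lem_height}. By (S2), the injection $E_j/L_j\to\Lie A_j^t\otimes T^\vee$ is regular in codimension one on $V$. Remark \ref{rem_codim} therefore gives
\[
\lambda_j\leq g\Bigl(\frac{\lambda_j}{p-1}+2n\kappa\Bigr)+mZ
\]
for a constant $m$. Since $g<p-1$, Lemma \ref{lem_big} shows that $\kappa$ is big, a contradiction.
\end{proof}

\subsection{Contact with Moret-Bailly curves}
We now use the notation of \S\ref{sub_iso} on $S=V$. By (S2), Proposition \ref{prop_iso}(3) holds for all sections of $T$.

\begin{proposition}\label{prop_ell}
The class $\ell$ is not big.
\end{proposition}

\begin{proof}
Suppose that it is. We show that $\kappa\geq\delta$ on all test curves $C\to V$, so that $\kappa$ is big. Let $T'$ be a subbundle of $\Gamma^2U|_C$ containing $T$. We have $\deg U^\vee=\ell-\nu$ and $d_+(U)\leq\nu^++\delta$. So \eqref{eq_sym} gives
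\begin{equation}\label{eq_T}
-\deg T'\geq2(\ell-\nu)-(g-2)(\nu^++\delta).
\end{equation}
If $\nu\leq\delta$, taking $T'=T$ yields $\kappa\geq2(p-g)\delta\geq\delta$. From now on we assume that $\nu>\delta$.

\emph{First case: $M^2\not\subset T$.} Then $\theta_B$ is generically injective, and it embeds the kernel of $T\to\Gamma^2\bU$ in $W\otimes\bU$. This kernel is a proper subspace of the kernel of $\Gamma^2U\to\Gamma^2\bU$. So the image of $T$ in $\Gamma^2\bU$ has corank at most $q-1\leq h-2$. By \eqref{eq_sym} and Proposition \ref{prop_iso}(2),
\[
\kappa\geq2\ell-(h-1)\delta-(h+2)\delta\geq\delta.
\]

\emph{Second case: $M^2\subset T$.} The map $\theta_B$ sends $M^2$ to $M'\otimes\bU$, whose slopes on $C$ are at most $\delta-\nu<0$. So this map vanishes on $C$. As $C$ is a test curve, it vanishes on $V$.

Let $x\in V^\circ$ and let $\partial$ generate $M^2$ near $x$. The formula $\phi\mapsto\sum_{i<p}(\partial^i\phi)(x)\,s^i/i!$ defines a closed immersion $\Spec k[s]/(s^p)\to V$. Since $\theta_B(\partial)=0$, the derivation $\partial$ kills all functions pulled back by the moduli map of $B^t$. So $B^t$, with its polarization and level structure, is constant on this subscheme. The line $M'$ then maps the subscheme to $\Pi_x$, and the composite with $\Phi$ is the original immersion. Thus $\Pi_x\cap\Phi^{-1}(V)$ has length at least $p$ at the point of $\Sigma$. For general $x$ it is not all of $\Pi_x$: otherwise the big class $\ell$ would have degree zero on a curve through $x$.

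By (S5), $\Phi$ extends to the ruled surface $\Pi_C$. Let $a$ be the order of vanishing along $\Sigma$ of the pullback of the ideal of $V\subset Y$. We have just seen that $p\leq a<\infty$. The normal bundle $\Hom(M',M)$ of $\Sigma$ has degree $2\nu$. Taking terms of order $a$ therefore gives a nonzero map from a line bundle of degree $2a\nu$ to the normal bundle $N_{V/Y}|_C$.

By transversality, $N_{V/Y}$ has a filtration with graded pieces
\[
\Hom(M,\g/M),\qquad\Gamma^2U/T,\qquad\Gamma^2\g/\Gamma^2U=M^{-p}\otimes\g.
\]
The first and last have negative slopes, because $\nu>\delta$. So $\Gamma^2U/T$ has a line subbundle of degree at least $2p\nu$ on $C$. Let $T'$ be its preimage in $\Gamma^2U$. Then \eqref{eq_T} gives
\[
\kappa\geq2p\nu-\deg T'\geq(2p-g)\nu+2\ell-(g-2)\delta\geq\delta.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th_structure}]
The class $\ell$ is semi-ample and not big. So a general point $x$ lies on a curve in $V$ on which $\ell$ has degree zero. By (S1), $B^t$ is constant along this curve, with its polarization and level structure. The pair $(A,M)$ is determined by the line $M'\subset W$, so the curve is contained in $\Phi(\Pi_x)$, hence equal to it. Thus $\Phi(\Pi_x)\subset V$ for general $x$, and therefore for all $x\in V^\circ$.
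\end{proof}

\section{Hyperbolicity of the Siegel variety}\label{sect_hyp}

\subsection{Products with the pencil of Moret-Bailly}

\begin{proposition}\label{prop_example}
There is a transversal subvariety of $\Sht$ of codimension $2g-2$ that is not of log general type.
\end{proposition}

\begin{proof}
We indicate the genus by a subscript. Compactify $\Sh_{g-2}$ using the cones of the given decomposition that lie in the corresponding face. Taking products defines a map $\Sh_2\times\Sht_{g-2}\to\Sht_g$. It pulls back local equations of the boundary branches to local equations of the boundary branches, and it is injective on logarithmic tangent spaces by (S4). So it is unramified.

The map lands in the fixed locus of the involution that changes the level structure by $-1$ on the first factor. This locus is smooth since $p\neq2$. Its tangent space at an interior point of the image is $\Gamma^2\g_2\oplus\Gamma^2\g_{g-2}$. The map is injective on the interior: as $N\geq3$, an isomorphism of products that respects polarizations and level structures commutes with $(-1,1)$. By Zariski's main theorem, the map is an open immersion into the fixed locus.

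Let $\Pb^1\hookrightarrow\Sh_2$ be the pencil of \cite{MB1} (see also \cite[\S8.1]{Al}). Then $V=\Pb^1\times\Sht_{g-2}$ is transversal of codimension $2g-2$. The class $\kappa$ has degree $-2$ on the curves $\Pb^1\times\{x\}$, which cover $V$, so it is not big.
\end{proof}

\begin{remark}\label{rem_notnef}
On these curves $E=\Oc(p)\oplus\Oc^{g-2}\oplus\Oc(-1)$. For $1\leq c\leq g-1$, the bundle $\Omega^{\dim\Sh-c}_{\Sht}(\log\Dr)$ thus has a quotient line bundle of degree $p(g-c)-(g+1)$. For $g\leq c<\dim\Sh$, it has one of negative degree.
\end{remark}

\subsection{Large codimension}

\begin{theorem}\label{th_large}
Let $g\geq3$ and let $V$ be transversal of codimension $c$. Assume either that $p\geq3g-3$ and $c\leq2g-4$, or that $g\leq4$, $p\geq g+2$ and $c\leq2g-3$. Then $V$ is of log general type.
\end{theorem}

\begin{proof}
Suppose not. In both cases $p\geq g+2$, so Theorem \ref{th_structure} applies. Put $t=2g-2-c\geq1$, so that
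\[
n-1=h(h+1)/2+t.
\]
As $B$ is constant along curves covering $V$, the map $\theta_B$ has a kernel. By Proposition \ref{prop_iso}(3), this kernel is $M^2$. Put $\bT=T/M^2$. The composite $\bT\to\bb\otimes\bU\to U\otimes\bU$ is induced by $T\subset\Gamma^2U$, so it is injective on every fibre. Thus $\bT$ is a subbundle of $\bb\otimes\bU$, and
\begin{equation}\label{eq_transv}
\bT_x\cap(M'_x\otimes\bU_x)=0\qquad\text{for all }x\in V.
\end{equation}

We claim that \eqref{eq_transv} holds with any line of $W_x$ in place of $M'_x$. Let $\widetilde\Pi$ be the normalized graph of the rational map $\Phi:\Pi\dashrightarrow V$. By construction and (S1), on $\widetilde\Pi$ the pullbacks of $B^t\to B$ by $\Phi$ and by $\mathrm{pr}$ are identified, and $\Phi^*M'=\Oc(-1)$. The differentials of $\Phi$ and $\mathrm{pr}$ are generically surjective, since $\Sigma$ is a section of both over $V^\circ$. So $\Phi^*\bT$ and $\mathrm{pr}^*\bT$ are generically the image of the same Kodaira--Spencer map. Being subbundles, they are equal everywhere. As $\widetilde\Pi\to\Pi$ is surjective, the claim follows by pulling back \eqref{eq_transv} along $\Phi$.

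Now $(\bT\cap(W\otimes\bU))_x$ is the kernel of $\bT_x\to\Gamma^2\bU_x$, so it has dimension at least $t$. Choose a model $X$ of $V$ on which the generic kernel extends to a subbundle $\tau\subset W\otimes\bU$. Then $\tau\subset\bT$, so its fibres contain no nonzero decomposable tensor. We have $c_1(W)=0$ and $z=-c_2(W)=\nu^2$. Since $c(\g)=(1+\nu)\,c(\bU)\,(1-p\nu)$, the relation $c(E)c(\g)=1$ is the one required in Theorem \ref{th_chern}.

By \eqref{eq_segre}, $1\leq t\leq\operatorname{rk}\tau\leq h-1$. This excludes $g=3$. If $g=4$, then $t=\operatorname{rk}\tau=1$ and Lemma \ref{lem_h2} applies. If $g\geq5$, then $t\geq2$ and $p>3h+2$, so Theorem \ref{th_chern} applies. In both cases, every homogeneous polynomial in $\ell=-c_1(\bU)$ and $\nu^2$ of codimension at least $n-1$ vanishes on $X$. Therefore
\[
\lambda^n=\bigl(\ell+(p-1)\nu\bigr)^n=0,
\]
which is impossible because $\lambda$ is nef and big.
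\end{proof}

\subsection{Small primes}

\begin{theorem}\label{th_small}
Let $p\geq5$. A smooth subvariety $V$ of codimension $c\leq g-1$ such that $\iota^{-1}\Dr$ is a normal crossing divisor is of log general type.
\end{theorem}

\begin{proof}
The map $\Sym^2E\to T^\vee$ is surjective over $V^\circ$. On a test curve, write $\mu_i$ and $d_\pm$ for the invariants of $E$. If $p\geq g+2$, then \eqref{eq_sym} and Lemma \ref{lem_height} give $\kappa\geq d_+-(g+1)d_-\geq\lambda/p$, and we are done. So assume that $g\geq p-1\geq4$. Call a test curve \emph{bad} if $\kappa<\mu_1/(2p)$. Since $\mu_1\geq\lambda/g$, only bad curves need attention.

\emph{Step 1: bad curves carry an isotropic line.} Lemma \ref{lem_sym} gives $k_1\geq1$ and
\[
k_1+\dots+k_s\geq s(g+1)/2-1\qquad(s\geq2).
\]
Indeed, the sum is at least $g$ for $s=2$, at least $\max(2g-2,g+5)$ for $s=3$, and at least $s(g+1)-2(g-1)$ for $s\geq4$. Put $a=\min(k_1,(g-1)/2)\geq1$ and $\eta=d_+-\mu_1$. By \eqref{eq_abel},
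\[
\kappa\geq a\mu_1+\tfrac{g+1}2\,\eta-(g+1)d_-\geq\Bigl(a-\frac{g+1}p\Bigr)d_+.
\]
On a bad curve, the first inequality gives $\eta<2d_-$. The second gives $pa\leq g+1$, since $2a$ is an integer. Hence $k_1=a<g/2$, and $\mu_1>(p-2)d_->\eta\geq\mu_2$. So $E$ has a line subbundle $L_1$ of degree $\mu_1>0$, and $\rho(L_1)<g/2$.

Let $P\subset\g$ be the part with positive slopes. If $F(P^{(p)})$ did not contain $L_1$, it would inject into $H/L_1$. We would get $p\,d_-\leq d_+(H/L_1)\leq\eta+d_-<3d_-$, which is false. So, after a Frobenius pullback, $L_1=F(M_1^{(p)})$ for a line $M_1\subset\g$ of positive degree. The pairing $M_1\otimes L_1\to\Oc$ vanishes for degree reasons. Thus $M_1$ is isotropic.

\emph{Step 2: the generic line.} Consider the points of $V^\circ$ that admit an isotropic line $M$ with $\rho(L)<g/2$, where $L=F(M^{(p)})$. They form a closed subset. If it is not all of $V^\circ$, we may assume that there are no bad curves. Otherwise such a line exists over $\overline K$.

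At any point of $V^\circ$, if $e,e'\in E$ are independent, the image of $eE+e'E$ in $T^\vee$ has dimension at least $2g-1-c\geq g$. So a line $L$ with $\rho(L)<g/2$ is unique. In particular, the field of definition $K'$ of the generic $L$ is purely inseparable over $K$.

We claim that $K'=K$. Otherwise, take a nonzero $K$-derivation $\partial$ of $K'$ and a generator $e$ of $L$ with one coordinate equal to $1$. Then $e'=\partial e$ is independent of $e$. The $y\in E\otimes K'$ such that $ey$ maps to zero in $T^\vee\otimes K'$ form a subspace of codimension $\rho(L)$. For such $y$, the element $e'y$ has the same image as $-e\,\partial y$. So the image of $eE+e'E$ has dimension at most $2\rho(L)<g$, a contradiction.

\emph{Step 3: an inseparable cover.} Let $K_1\subset K^{1/p}$ be the field of definition of $M$ over $K$. Let $V_1$ be the normalization of $V$ in $K_1$. Outside a subset of codimension two, $V_1$ and its reduced boundary are smooth; let $T_1$ be the logarithmic tangent bundle there. Let $\Fc\subset T$ consist of the vector fields that kill $K_1^p$, and let $r$ be its corank. It is the kernel of the second fundamental form of $M^{(p)}\subset\g^{(p)}$ for the canonical connection. So
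\begin{equation}\label{eq_sff}
T/\Fc\hookrightarrow\Hom\bigl(M^{(p)},(\g/M)^{(p)}\bigr).
\end{equation}

In codimension one, $T_1$ maps onto $\Fc$, and the Frobenius pullback of the kernel is $T/\Fc$. This is the logarithmic form of the usual sequence for an inseparable morphism of height one \cite{Ek}. To check it at a prime divisor, choose a $p$-basis $x_1,\dots,x_n$ of $\Oc_V$ that contains a uniformizer and satisfies $\Oc_{V_1}=\Oc_V[x_1^{1/p},\dots,x_r^{1/p}]$. Then $\Fc$ is spanned by the $\partial/\partial x_i$ with $i>r$, and the kernel by the $\partial/\partial x_i^{1/p}$ with $i\leq r$. For a boundary coordinate one takes the logarithmic derivation instead. Consequently, in codimension one,
\begin{equation}\label{eq_det}
c_1(T)=c_1(T_1)+(1-1/p)\,c_1(T/\Fc).
\end{equation}

We apply \S\ref{sub_iso} on $V_1$. By Proposition \ref{prop_iso}(3), $\Fc$ lies in $\Gamma^2U$, with corank $c+r-g\leq r-1$. In particular $r\geq1$.

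The map $\theta_A$ is injective on $\ker\theta_B\subset T_1$. Indeed, if $\theta_A(\partial)=0$ then $\partial$ kills $K$. If moreover $\theta_B(\partial)=0$, then $\partial$ preserves $\pi^*E_B\subset E\otimes K_1$. This is the annihilator of $M$, so $\partial$ kills $K_1$.

By (S2) and Proposition \ref{prop_iso}(3), $T_1$ therefore has, in codimension one, a filtration with three graded pieces. They embed in $M^2$, in $W\otimes\bU$ and in $\Gamma^2\bU$, the last with corank at most $r-1$.

\emph{Step 4: the estimate.} Choose a model dominating $V_1$ on which $M$ extends to a subbundle of $\g$, as in Remark \ref{rem_codim}. On a bad curve, $L=L_1$ by uniqueness, so $\mu_1=p\nu>0$. We have $d_-\leq\nu+\delta$ by Proposition \ref{prop_iso}(2). Hence
\[
(p-1)\delta=\ell=\nu+\eta-d_-<\nu+d_-\leq2\nu+\delta,
\]
and $\delta\leq2\nu/3$.

Up to a fixed multiple of $Z$, the injection \eqref{eq_sff} gives $\deg T/\Fc\leq p(\delta-r\nu)$. The filtration of $T_1$ and \eqref{eq_sym} give, in the same sense,
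\[
\deg T_1\leq2\nu+(h+2)\delta-(h-r+1)\ell+r\delta.
\]
We insert these bounds in \eqref{eq_det}. Since $h(p-2)\geq6$, there is a constant $m\geq0$ such that
\begin{align*}
\kappa+mZ&\geq\bigl((p-1)r-2\bigr)\nu-\bigl(pr+2-h(p-2)\bigr)\delta\\
&\geq\bigl((p-1)r-2\bigr)\nu-\tfrac23(pr-4)\nu=\Bigl(\bigl(\tfrac p3-1\bigr)r+\tfrac23\Bigr)\nu\geq\nu.
\end{align*}
So $\kappa+mZ\geq\mu_1/(2p)\geq\lambda/(2pg)$ on every test curve, bad or not. By Lemma \ref{lem_big}, $\kappa$ is big.
\end{proof}

\end{document}
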